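\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}
\title[Norm inflation for small smooth solutions]{Norm inflation for small smooth solutions of the three-dimensional non-resistive MHD equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Non-resistive MHD equations; norm inflation; nonlinear instability; generic growth.}

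\begin{abstract}
We prove that small smooth solutions of the viscous, non-resistive MHD equations on $\RR^3$ need not stay small. For every $s>\frac32$ and every small $\eps$, we construct a smooth, compactly supported magnetic field of size $\eps$ in $H^s$ which, released in a fluid at rest, exceeds $\eps^{-1}$ in $L^\infty$ before the time $\eps^{-2}|\log\eps|^{C_s}$. For $s\ge3$ this time is optimal up to the logarithm. We deduce that generic smooth data produce solutions which either break down in finite time or have a magnetic field whose maximum admits no polynomial bound in time. Thus norm inflation, found by Chen, Nie and Ye at the critical index and for short times, occurs at every higher regularity once the nonlinear time scale is passed. The proof rests on a singular steady flow driven by a toroidal magnetic field. Its smooth truncations have polynomial size and produce exponentially large deformation.
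\end{abstract}
\maketitle

\section{Introduction}
A viscous fluid of very high electrical conductivity carries its magnetic field lines along, and is in turn driven by their tension. In three dimensions its motion is governed by the incompressible non-resistive MHD equations
\begin{equation}\label{MHD}
\left\{\aligned
&\partial_t u+u\cdot\nabla u-\Delta u+\nabla P=b\cdot\nabla b,\\
&\partial_t b+u\cdot\nabla b=b\cdot\nabla u,\\
&\Div u=\Div b=0,\\
&(u,b)|_{t=0}=(u_0,b_0),
\endaligned\right.
\end{equation}
for the velocity $u$, the magnetic field $b$ and the total pressure $P$ on $\RR^3$.

The short-time theory of \eqref{MHD} is well developed. Fefferman, McCormick, Robinson and Rodrigo \cite{FMRR,FMRR2} constructed unique local solutions for magnetic fields in $H^s$, $s>\frac32$. Critical Besov spaces were treated in \cite{CMRR,LTY}. Chen, Nie and Ye \cite{CNY} proved that the index $\frac32$ cannot be reached: data which are small in $H^{\frac12}\times H^{\frac32}$ can produce a magnetic field which is large in $H^{\frac32}$ after an arbitrarily short time. Further ill-posedness results concern an $\ell^1$ Besov endpoint \cite{BGG}, supercritical spaces \cite{WYY}, and velocities too rough for the given magnetic field \cite{W}.

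Much less is known about the later behavior of smooth solutions. Small perturbations of a \emph{nonzero} constant magnetic field give global solutions under suitable assumptions \cite{AZ,LXZ,XZ}, because the background field provides damping. Lei \cite{Lei} proved global regularity for swirl-free axisymmetric velocities with purely toroidal magnetic fields. In the other direction, growth of the current $\curl b$ has been shown for Moffatt's relaxation equations \cite{BFV} and near a sheared state \cite{DKZ}. For $b=0$, singularities of the Navier--Stokes equations have recently been announced; see the account in \cite{GYSHA}. They require a force or large data.

Without a background field, the behavior of small smooth solutions has remained unknown. If $b=0$, or if resistivity is added, a standard energy estimate keeps them small forever. For \eqref{MHD} the energy still decreases, but the higher-order estimate controls data of size $\eps$ only for a time of order $\eps^{-2}$. This leads to the following question.

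\medskip
\noindent\textbf{Question:}\\
\emph{Do solutions of \eqref{MHD} with small smooth data remain small, or at least bounded?}
\medskip

We show that the answer is negative, and that it is already negative for the amplitude of $b$.

The inflation in \cite{CNY} comes from a frequency interaction that is available only at critical regularity. For smooth data one needs instead a flow that stretches material lines by more than any power of the size of the data producing it. We obtain such a flow from a toroidal field $\Pi\,(-x_2,x_1,0)$. The scalar $\Pi$ is merely transported, and the field exerts the inward force $-\Pi^2(x_1,x_2,0)$. Neglecting inertia, we find for small $\gamma>0$ an exact steady state of this system with
\[\nabla U(x)=|x|^{-\gamma}\big(\operatorname{diag}(-\tfrac12,-\tfrac12,1)+O(\gamma)\big).\]
Rings of flux arrive along the plane $x_3=0$, contribute to the strain at the scale at which they pass the origin, and leave along the axis. Smoothing this state at a small scale costs only a power of that scale in any Sobolev norm. We prove that the smoothed flow persists for a number of turnover times which is also a power of that scale. Gronwall's inequality is useless on such an interval. What replaces it is a cancellation: an error which only changes the rate of strain does not move particles across streamlines, to leading order.

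A tiny poloidal field placed at the origin is then amplified exponentially. It eventually becomes too strong to be treated as passive in a Lipschitz norm. However, as long as it stays below the size we wish to reach, the velocity it induces is negligible because it occupies a very small volume. This is enough to keep stretching a segment of the axis.

Several ingredients have known counterparts for the Euler equations. The extraction of a linear main term near a hyperbolic point follows Kiselev and \v{S}ver\'ak \cite{KS}. The use of a small homogeneity exponent to make this term dominant is due to Elgindi \cite{E}; see \cite{EH} for related singular steady states. Combining a large Lagrangian deformation with a small perturbation is the strategy of Bourgain and Li \cite{BL}. Baire category arguments for generic growth appear in \cite{DE,H}.

We use the following local existence theorem.
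\begin{theorem}[\cite{FMRR}]\label{local}
Let $s>\frac32$ and let $u_0,b_0\in H^s(\RR^3)$ be divergence-free. Then \eqref{MHD} has a unique solution with $u,b\in C([0,T^*);H^s)$ and $\nabla u\in L^2_{\rm loc}([0,T^*);H^s)$. The maximal time $T^*$ is bounded below in terms of $s$ and the norms of the data.
\end{theorem}
\begin{remark}\label{small}
Let $k\ge3$ be an integer. If $\|(u_0,b_0)\|_{H^k}\le\eps$, then the solution exists and satisfies $\|(u,b)(t)\|_{H^k}\le2\eps$ for $t\le c_k\eps^{-2}$; see Lemma \ref{energy}.
\end{remark}

Our first statement is that this control can be lost completely soon afterwards.
\begin{theorem}\label{H}
Let $s>\frac32$. There is $C_s>0$ such that for every sufficiently small $\eps>0$ one can find a divergence-free $b_0\in C_c^\infty(\RR^3)$ with
\[\|b_0\|_{H^s}\le\eps\]
for which the smooth solution of \eqref{MHD} with data $(0,b_0)$ satisfies
\[\|b(t)\|_{L^\infty}>\frac1\eps\]
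at some time $t<T^*$ with $t\le\eps^{-2}|\log\eps|^{C_s}$.
\end{theorem}
This is a special case of a quantitative result. Let $B_R$ denote the ball of radius $R$ centered at the origin.
\begin{theorem}[Main result]\label{main}
For every integer $k\ge3$ there are $c=c(k)>0$ and $R_0=R_0(k)$ with the following property. For all $0<\eps\le1$ and $R\ge R_0$, there is an axisymmetric divergence-free $b_0\in C_c^\infty(B_1)$ with $\|b_0\|_{H^k}\le\eps$ such that the solution of \eqref{MHD} with data $(0,b_0)$ is smooth on an interval $[0,t_*]$, and
\[t_*\le R\,\eps^{-2},\qquad\|b(t_*)\|_{L^\infty}\ge\eps\exp(R^{c}).\]
Its velocity is axisymmetric without swirl.
\end{theorem}
Theorem \ref{H} follows by taking $k\ge\max\{s,3\}$ and $R=(3|\log\eps|)^{1/c}$. The growth is also typical. Write $H^k_\sigma$ for the divergence-free fields in $H^k(\RR^3)$, and give $H^\infty_\sigma=\bigcap_kH^k_\sigma$ its Fr\'echet topology.
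\begin{corollary}\label{generic}
Let $k\ge3$ be an integer and fix $u_0\in H^k_\sigma$. For all $b_0$ in a residual subset of $H^k_\sigma$, either $T^*<\infty$ or
\[\limsup_{t\to\infty}\,\exp(-t^{c(k)/2})\,\|b(t)\|_{L^\infty}=\infty.\]
If $u_0\in H^\infty_\sigma$, then for all $b_0$ in a residual subset of $H^\infty_\sigma$, either $T^*<\infty$ or $\limsup_{t\to\infty}t^{-n}\|b(t)\|_{L^\infty}=\infty$ for every $n$.
\end{corollary}
In particular, no nonempty open set of data in these spaces consists of data with global bounded solutions.
\begin{remark}
Take $\eps=1$ in Theorem \ref{main} and apply the symmetry $(u,b)\mapsto\sqrt R\,(u,b)(Rt,\sqrt R\,x)$. This gives data with $\|b_0\|_{L^2}\le R^{-1/4}$ and $\|b_0\|_{H^k}\le R^{k/2}$ whose magnetic field reaches $\exp(R^c)$ by time $1$. Hence \eqref{MHD} has no polynomial a priori estimate on a fixed time interval, even at small energy.
\end{remark}
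\begin{remark}
We do not decide whether small smooth data can lead to $T^*<\infty$. The construction uses toroidal fields in an essential way, and gives no result in two dimensions.
\end{remark}

The table summarizes what is known for data of size $\eps$ with $b_0\in H^s(\RR^3)$.
\begin{table}[ht]
\begin{tabular}{l|l|l|l}
\toprule
Results&Range&Time&Behavior\\\midrule
\cite{CNY}&$s=\frac32$&arbitrarily short&Norm inflation\\
\cite{FMRR,FMRR2}&$s>\frac32$&short&Existence, uniqueness\\
Remark \ref{small}&$s=3,4,\dots$&$c_s\eps^{-2}$&Size $O(\eps)$\\
Theorem \ref{H}&$s>\frac32$&$\eps^{-2}|\log\eps|^{C_s}$&Norm inflation in $L^\infty$\\
\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}
We write $x=(x_1,x_2,z)$, $x_h=(x_1,x_2,0)$, $x^\perp=(-x_2,x_1,0)$ and $r=|x_h|$. Matrices carry the operator norm, $\PP$ is the Leray projector, and
\[D=\operatorname{diag}(-\tfrac12,-\tfrac12,1).\]
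Unless a dependence is indicated, $C$ is an absolute constant.

For $0<\mu\le1$ we consider the system
\begin{equation}\label{MHDmu}
\left\{\aligned
&\mu(\partial_tu+u\cdot\nabla u)-\Delta u+\nabla P=b\cdot\nabla b,\\
&\partial_tb+u\cdot\nabla b=b\cdot\nabla u,\qquad\Div u=\Div b=0.
\endaligned\right.
\end{equation}
A pair $(u,b)$ solves \eqref{MHDmu} if and only if
\begin{equation}\label{scaling}
\big(\mu\,u(\mu t,x),\ \sqrt\mu\,b(\mu t,x)\big)
\end{equation}
solves \eqref{MHD}. So Theorem \ref{local} applies to \eqref{MHDmu}. The energy $\mu\|u\|_{L^2}^2+\|b\|_{L^2}^2$ is nonincreasing. If $X_t$ is the flow of $u$, Cauchy's formula reads $b(t,X_t(x))=\nabla X_t(x)\,b_0(x)$.

\begin{lemma}\label{energy}
Let $m\ge3$ be an integer. For an $H^m$ solution of \eqref{MHDmu}, the quantity $Y_m=\mu\|u\|_{H^m}^2+\|b\|_{H^m}^2$ satisfies
\[Y_m'+\|\nabla u\|_{H^m}^2\le C_m\big(\|\nabla u\|_{L^\infty}+\|b\|_{L^\infty}^2\big)Y_m,\]
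with $C_m$ independent of $\mu$. In particular $Y_m'\le C_m'Y_m^2$, and the solution continues in $H^m$ as long as $Y_3$ is bounded.
\end{lemma}
\begin{proof}
Apply $\partial^\alpha$, $|\alpha|\le m$, to the equations and test with $\partial^\alpha u$ and $\partial^\alpha b$. By Moser's product inequality, the term $\mu u\cdot\nabla u$ contributes at most $C_m\|\nabla u\|_{L^\infty}Y_m$. After one integration by parts, the Lorentz force $\Div(b\otimes b)$ contributes at most $C_m\|b\|_{L^\infty}\|b\|_{H^m}\|\nabla u\|_{H^m}$. Both $\partial^\alpha(b\cdot\nabla u)$ and $[\partial^\alpha,u\cdot\nabla]b$ are sums of products $\partial^\beta\nabla u\,\partial^{\beta'}b$ with $|\beta|+|\beta'|=|\alpha|$. Their $L^2$ norms are therefore bounded by
\[C_m\big(\|\nabla u\|_{L^\infty}\|b\|_{H^m}+\|b\|_{L^\infty}\|\nabla u\|_{H^m}\big).\]
Young's inequality gives the estimate. The other assertions follow from Sobolev embedding, a second use of Young's inequality, and Theorem \ref{local}.
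\end{proof}

\begin{lemma}\label{stab}
Let $(\bar u_n,\bar b_n)$ be divergence-free and bounded in $C([0,T];H^3)$, and suppose that they solve \eqref{MHD} up to errors tending to zero in $L^1(0,T;L^2)$. Let $(u_{0,n},b_{0,n})$ be divergence-free and bounded in $H^3$, with $(u_{0,n},b_{0,n})-(\bar u_n,\bar b_n)(0)\to0$ in $L^2$. Then for large $n$ the solution $(u_n,b_n)$ with these data exists on $[0,T]$, and $(u_n-\bar u_n,b_n-\bar b_n)\to0$ in $C([0,T];W^{1,\infty})$.
\end{lemma}
\begin{proof}
The $L^2$ energy estimate for the difference involves only $\|\nabla\bar u_n\|_{L^\infty}+\|\nabla\bar b_n\|_{L^\infty}$. Hence the difference tends to zero in $L^2$, uniformly on the part of $[0,T]$ where the solution exists. As long as the difference is at most $1$ in $W^{1,\infty}$, Lemma \ref{energy} bounds it in $H^3$ uniformly in $n$. By interpolation it then tends to zero in $W^{1,\infty}$. A continuity argument finishes the proof.
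\end{proof}

The kernel of $\nabla^je^{s\Delta}\PP$ is bounded by $C_j(\sqrt s+|x|)^{-3-j}$. Consequently
\begin{equation}\label{oseen}
\|\nabla^je^{s\Delta}\PP F\|_{L^\infty}\le C_{j,p}\,s^{-\frac j2-\frac3{2p}}\|F\|_{L^p},\qquad1\le p\le\infty,\quad(j,p)\ne(0,\infty).
\end{equation}
\begin{lemma}\label{duh}
For a matrix field $S$ let
\[\mathcal W[S](t)=\int_0^{t/\mu}e^{s\Delta}\PP\Div S(t-\mu s)\dd s,\qquad\|S\|_p=\sup_{t'\le t}\|S(t')\|_{L^p}.\]
Then $w=\mathcal W[S](t)$ satisfies, for $|x|\le1$ and $\Lambda\ge e$,
\begin{align}
\|w\|_{L^\infty}&\le C(\|S\|_2+\|S\|_6),\label{W1}\\
|w(x)-w(0)|&\le C(\|S\|_2+\|S\|_\infty)\,|x|\log(e/|x|),\label{W2}\\
\|\nabla w\|_{L^\infty}&\le C(\|S\|_2+\|S\|_\infty)\log\Lambda+C\Lambda^{-1}\|\nabla S\|_\infty.\label{W3}
\end{align}
\end{lemma}
\begin{proof}
For $s\ge1$ use \eqref{oseen} with $p=2$. For $s\le1$, taking $p=6$ gives \eqref{W1}. In this range the integrand is also bounded by $Cs^{-1/2}\|S\|_\infty$, and its gradient is bounded both by $Cs^{-1}\|S\|_\infty$ and by $Cs^{-1/2}\|\nabla S\|_\infty$. Split the integral at $s=|x|^2$ for \eqref{W2}, and at $s=\Lambda^{-2}$ for \eqref{W3}.
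\end{proof}

\begin{definition}
Let $G$ be the group generated by the orthogonal maps of the $(x_1,x_2)$-plane and by $z\mapsto-z$. A function or vector field is called \emph{symmetric} if it is invariant under $G$.
\end{definition}
A symmetric field has the form $v_r(r,z)e_r+v_z(r,z)e_3$, with $v_r$ even and $v_z$ odd in $z$. If it is Lipschitz, its flow preserves the axis and the plane $z=0$, and
\begin{equation}\label{symlip}
|v_r|/r+|v_z|/|z|\le2\|\nabla v\|_{L^\infty}.
\end{equation}

Let $\mathcal G(x)=\frac1{8\pi}\big(\frac{\rm Id}{|x|}+\frac{x\otimes x}{|x|^3}\big)$ be the fundamental solution of the Stokes system. For a symmetric function $\Theta$ put $f=-\Theta x_h$, and define
\begin{gather*}
U[\Theta](x)=\int_{\RR^3}\big(\mathcal G(x-y)-\mathcal G(-y)\big)f(y)\dd y,\qquad\Psi[\Theta]=\int_0^rU[\Theta]_z(r',z)\,r'\dd r',\\
A[\Theta](\xi)=\int_{|x|>\xi}\mathcal K(x)\Theta(x)\dd x,\qquad\mathcal K(x)=\frac{r^2(r^2-2z^2)}{8\pi|x|^5}.
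\end{gather*}
If $\Theta$ is bounded and compactly supported, then $U[\Theta]=(-\Delta)^{-1}\PP f$, because $f$ is odd. The stream function satisfies $\partial_r\Psi=rU_z$ and $\partial_z\Psi=-rU_r$. We shall allow singularities on the axis and the plane, measured by
\[\omega(x)=r^2|z|/|x|^3\in[0,\tfrac25].\]

\begin{lemma}\label{kernel}
Let $\sigma:(0,\infty)\to(0,\infty)$ be nonincreasing, with $\xi^{1/2}\sigma(\xi)$ nondecreasing and $\int_1^\infty\sigma(\xi)\frac{\dd\xi}\xi<\infty$. Let $\Theta$ be symmetric with
\[|\Theta(x)|\le\sigma(|x|)\,|x|^{-2}\,\omega(x)^{-5/6}.\]
Then $U=U[\Theta]$ is symmetric, divergence-free and $C^1$ away from the origin. The function $A=A[\Theta]$ satisfies
\begin{equation}\label{Avar}
|A(\xi_1)-A(\xi_2)|\le C\int_{\xi_1}^{\xi_2}\sigma(\xi)\frac{\dd\xi}\xi,\qquad0<\xi_1<\xi_2\le\infty,
\end{equation}
where $A(\infty)=0$. Moreover, with $A$ and $\sigma$ evaluated at $|x|$,
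\begin{gather}
|\nabla U-AD|\le C\sigma\qquad(x\ne0),\label{K1}\\
\Big|\frac{U_z}z-A\Big|+\Big|\frac{2U_r}r+A\Big|+\Big|\frac{2\Psi[\Theta]}{r^2z}-A\Big|\le C\sigma\qquad(rz\ne0).\label{K2}
\end{gather}
\end{lemma}
\begin{proof}
Since $\omega^{-5/6}$ is integrable on the unit sphere, \eqref{Avar} is immediate. One of $r$ and $|z|$ is comparable to $|x|$, so
\[|f(x)|\le C\sigma(|x|)\,|x|^{-1}\,\Gamma(x),\qquad\Gamma(x)=(|x|/r)^{2/3}+(|x|/|z|)^{5/6}.\]
We split $\nabla U(x)=\int\nabla\mathcal G(x-y)f(y)\dd y$ into three regions.

The region $|y|\le|x|/2$ contributes at most $C|x|^{-2}\int_0^{|x|}\sigma(\xi)\xi\dd\xi\le C\sigma(|x|)$.

The region $|x|/2\le|y|\le2|x|$ also contributes at most $C\sigma(|x|)$. By scaling, this amounts to
\[\int_{|y|\le2}|x-y|^{-2}\big(|y_h|^{-2/3}+|y_3|^{-5/6}\big)\dd y\le C\qquad\text{for }|x|=1.\]
For the first term, integration in $y_3$ leaves $\pi|x_h-y_h|^{-1}|y_h|^{-2/3}$, and H\"older's inequality with exponents $\frac53,\frac52$ applies. For the second, integration in $y_h$ leaves $C(1+|\log|z-y_3||)\,|y_3|^{-5/6}$, and we use the exponents $7,\frac76$. The same bounds show that a small ball about $x$ contributes little, locally uniformly in $x\neq0$. Hence $U$ is $C^1$ away from the origin.

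In the region $|y|\ge2|x|$, replacing $\nabla\mathcal G(x-y)$ by $(\nabla\mathcal G)(-y)$ causes an error of at most $C|x|\int_{|x|}^\infty\sigma(\xi)\xi^{-2}\dd\xi\le C\sigma(|x|)$. The resulting matrix is traceless and commutes with $G$, so it is a multiple of $D$. Since
\[\partial_3\mathcal G_{3j}(x)=\frac{x_j(|x|^2-3z^2)}{8\pi|x|^5},\]
its last diagonal entry is $A(2|x|)$. Together with \eqref{Avar} this proves \eqref{K1}.

If $0<\vartheta\le1$ and $\vartheta|x|\le|x'|\le|x|$, then
\[\sigma(|x'|)+|A(|x'|)-A(|x|)|\le C\vartheta^{-1/2}\sigma(|x|).\]
Now \eqref{K2} follows from \eqref{K1} and the identities
\begin{gather*}
\frac{U_z}z=\int_0^1\partial_zU_z(r,\vartheta z)\dd\vartheta,\qquad\frac{U_r}r=\int_0^1\partial_rU_r(\vartheta r,z)\dd\vartheta,\\
\frac{2\Psi}{r^2z}=\int_0^1\frac{U_z(\vartheta r,z)}z\,2\vartheta\dd\vartheta.\qedhere
\end{gather*}
\end{proof}

The last lemma compares the steady and unsteady responses to a transported density.
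\begin{lemma}\label{inertia}
Let $\Theta(t)$, $0\le t\le T\le1$, be symmetric and supported in $B_2$, with $|\Theta|\le Q_1$. Put $f=-\Theta x_h$ and $V(t)=\int_0^{t/\mu}e^{s\Delta}\PP f(t-\mu s)\dd s$. Then
\[\|V(t)\|_{W^{1,\infty}}+\|U[\Theta(t)]\|_{W^{1,\infty}}\le CQ_1.\]
If in addition $\partial_t\Theta+u\cdot\nabla\Theta=0$ with $\Div u=0$ and $|u|\le Q_2$, then
\[\|V(t)-U[\Theta(t)]\|_{W^{1,\infty}}\le CQ_1Q_2\sqrt{\mu t}+CQ_1\sqrt{\mu/t}.\]
\end{lemma}
\begin{proof}
We have $U[\Theta(t)]=\int_0^\infty e^{s\Delta}\PP f(t)\dd s$. By \eqref{oseen} with $p=6$ and $p=1$,
\[\|e^{s\Delta}\PP f\|_{W^{1,\infty}}\le CQ_1\min\{s^{-3/4},s^{-3/2}\}.\]
This gives the first bound, and shows that the range $s\ge t/\mu$ contributes at most $CQ_1\sqrt{\mu/t}$ to $U[\Theta(t)]$. Since $\partial_tf=-\Div(f\otimes u)-\Theta u_h$, we also have
\[\|e^{s\Delta}\PP(f(t)-f(t-\mu s))\|_{W^{1,\infty}}\le CQ_1Q_2\,\mu s\min\{s^{-5/4},s^{-3/2}\}.\]
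The right side is at most $CQ_1Q_2\,\mu s^{-1/2}$. Integrate over $0<s<t/\mu$.
\end{proof}

\section{Proof of Theorem \ref{main}}
There are two small parameters. The exponent $\gamma\in(0,\frac1{100}]$ is chosen first, depending on $k$. Then $\delta>0$ is any sufficiently small number, depending on $\gamma$ and $k$. The constants $C$ are independent of $k$, $\gamma$, $\delta$ and $\mu$. We set
\begin{equation}\label{param}
a(\xi)=\xi^{-\gamma},\quad T=\delta^\gamma,\quad\rho_*=\delta^{1+2\gamma},\quad\lambda=a(\rho_*),\quad N=\lambda T=\delta^{-2\gamma^2}.
\end{equation}
The flow will have strain close to $\lambda$ in $B_{\rho_*}$ for times up to $T$, that is, for up to $N$ turnover times.

\subsection{A singular steady flow}
\begin{proposition}\label{steady}
For small $\gamma$ there are a number $0<\kappa\le C\gamma$ and a symmetric function $\varphi$, homogeneous of degree $0$ and continuous on $\{rz\ne0\}$, with $|\varphi-1|\le C\gamma$, such that
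\[\rho(x)=|x|\,(\omega\varphi)^{\frac1{3-\gamma}},\qquad\bar\Theta=\kappa\,\rho^{-2-\gamma}\]
satisfy
\[A[\bar\Theta]=a,\qquad2\Psi[\bar\Theta]=r^2z\,|x|^{-\gamma}\varphi=\operatorname{sgn}(z)\,\rho^{3-\gamma}.\]
In particular, $\bar\Theta$ is constant on the streamlines of $\bar U=U[\bar\Theta]$.
\end{proposition}
\begin{proof}
Let $\beta=\frac{2+\gamma}{3-\gamma}$, so that $\frac23<\beta<0.68$. Consider the complete metric space of functions $\varphi$ with the stated symmetry, homogeneity and continuity, and with $\|\varphi-1\|_{L^\infty}\le\sqrt\gamma$. Put
\[\Theta_\varphi=|x|^{-2-\gamma}(\omega\varphi)^{-\beta},\qquad m(\varphi)=\int_{|x|=1}\mathcal K\,(\omega\varphi)^{-\beta}\dd S.\]
Then $A[\Theta_\varphi]=\gamma^{-1}m(\varphi)\,a$. As $\gamma\to0$, $m(\varphi)$ converges uniformly in $\varphi$ to
\begin{align*}
\frac12\int_0^1(1-3z^2)(1-z^2)^{\frac13}z^{-\frac23}\dd z
&=\frac14\Big(\mathrm B\big(\tfrac16,\tfrac43\big)-3\,\mathrm B\big(\tfrac76,\tfrac43\big)\Big)\\
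&=\frac16\,\mathrm B\big(\tfrac16,\tfrac43\big)>0,
\end{align*}
where $\mathrm B$ is the Beta function. For small $\gamma$ we may thus define
\[\mathcal T\varphi=\frac{2\Psi[\gamma\Theta_\varphi/m(\varphi)]}{r^2z\,|x|^{-\gamma}}.\]
This function is symmetric, homogeneous of degree $0$ and continuous on $\{rz\ne0\}$. By \eqref{K2} with $\sigma=C\gamma a$, we have $|\mathcal T\varphi-1|\le C\gamma$. The difference $\gamma\Theta_\varphi/m(\varphi)-\gamma\Theta_{\varphi'}/m(\varphi')$ has $A\equiv0$, and satisfies the hypothesis of Lemma \ref{kernel} with $\sigma=C\gamma\|\varphi-\varphi'\|_{L^\infty}\,a$. Hence
\[\|\mathcal T\varphi-\mathcal T\varphi'\|_{L^\infty}\le C\gamma\|\varphi-\varphi'\|_{L^\infty}.\]
So $\mathcal T$ is a contraction. Take its fixed point and $\kappa=\gamma/m(\varphi)$.
\end{proof}

We extend $\rho$ by zero to $\{rz=0\}$. It can be thought of as the distance at which a streamline passes the origin. From its definition,
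\begin{equation}\label{rho}
(\omega/2)^{1/2}\le\frac\rho{|x|}\le(2\omega)^{1/3}\le1,\qquad\bar\Theta\le C\gamma\,a(|x|)\,|x|^{-2}\omega^{-\beta}.
\end{equation}
By \eqref{K2}, the rates $\bar p=\bar U_r/r$ and $\bar q=\bar U_z/z$ satisfy
\begin{equation}\label{pqbar}
|\bar q-a(|x|)|+|2\bar p+a(|x|)|\le C\gamma\,a(|x|).
\end{equation}
In particular $\rho^{3-\gamma}=2|\Psi[\bar\Theta]|$ is Lipschitz on $B_1$, with an absolute constant.

\subsection{Construction and estimates of the initial data}
Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,\frac13]$ and $\chi=0$ on $[\frac25,\infty)$. Define
\[\Pi_0^\flat=\chi(|x|)\big(1-\chi(\rho/\rho_*)\big)\bar\Theta^{1/2},\qquad\Theta_0^\flat=(\Pi_0^\flat)^2,\]
and the compact sets
\[\mathcal S=\{|x|\le\tfrac12,\ \rho\ge\rho_*/4\},\qquad\mathcal S'=\{|x|\le1,\ \rho\ge\rho_*/8\}.\]
Since $\rho^{3-\gamma}\le2\min\{r,|z|\}$ for $|x|\le1$, and $\rho_*\ge\delta^{1.02}$, we have
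\begin{equation}\label{away}
\min\{r,|z|\}\ge\delta^4\qquad\text{on }\mathcal S'.
\end{equation}
Likewise $0\le\Pi_0^\flat\le\delta^{-3/2}$ and $|\nabla\Pi_0^\flat|\le\delta^{-5}$, and the $\delta^7$-neighborhood of $\supp\Pi_0^\flat$ lies in $\mathcal S$. Let $\Pi_0$ be the convolution of $\Pi_0^\flat$ with a nonnegative radial mollifier at scale $\delta^7$. It is smooth and symmetric, and
\begin{equation}\label{Pi0}
\supp\Pi_0\subset\mathcal S,\quad\Pi_0^2\le\delta^{-3},\quad|\Pi_0^2-\Theta_0^\flat|\le1,\quad\|\Pi_0\|_{C^k}\le C_k\delta^{-7k-2}.
\end{equation}

For the poloidal part we set
\begin{equation}\label{param2}
\theta=\frac1{24k},\qquad M=e^{\theta N},\qquad\ell=M^{-12},\qquad\text{so that}\quad\ell^k=e^{-N/2}.
\end{equation}
As $\delta\to0$, $M$ exceeds every fixed power of $\delta^{-1}$. Define
\[h_0(x)=\ell^k\,\mathsf h(x/\ell),\qquad\mathsf h=\curl\big(\tfrac12\chi(|x|)\,x^\perp\big).\]
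Then $h_0$ is supported in $B_\ell$, which does not meet $\mathcal S$. It equals $\ell^ke_3$ in $B_{\ell/3}$, and $\|h_0\|_{H^k}\le C_k\ell^{3/2}$. The data for \eqref{MHDmu} are
\begin{equation}\label{data}
u_0=0,\qquad b_0=\Pi_0\,x^\perp+h_0.
\end{equation}
The field $b_0\in C_c^\infty(B_1)$ is axisymmetric and divergence-free, and
\begin{equation}\label{size}
\|b_0\|_{L^2}\le\delta^{-2},\qquad\|b_0\|_{H^k}\le\delta^{-8k}.
\end{equation}

\subsection{Persistence of the strain}
The next proposition is the main step. It concerns only the transport of $\Theta_0^\flat$ by a velocity close to the one that the transported density generates.
\begin{proposition}\label{persist}
There is an absolute constant $C_1$ such that the following holds for small $\gamma$ and then small $\delta$. Let $T'\le T$, and let $u$ be a symmetric divergence-free field, continuous with bounded gradient on $[0,T']\times\RR^3$. Let $X_t$ be its flow and $\Theta^\flat(t)=\Theta_0^\flat\circ X_t^{-1}$. Assume that $E=u-U[\Theta^\flat]$ satisfies
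\begin{equation}\label{hyp}
\frac{|E_r|}r+\frac{|E_z|}{|z|}\le g(t)\quad\text{on }\mathcal S',\qquad\int_0^{T'}g(t)\dd t\le T^{3/4}.
\end{equation}
Then for $t\le T'$ we have $X_t(\mathcal S)\subset\mathcal S'$ and
\begin{equation}\label{strain}
\big|\nabla U[\Theta^\flat(t)](x)-\min\{a(|x|),\lambda\}D\big|\le C_1\gamma\lambda\qquad\text{for all }x\in\RR^3.
\end{equation}
\end{proposition}
\begin{proof}
Introduce the nonincreasing weight
\[W(\xi)=\Big(\frac{\rho_*}{\min\{\xi,\delta\}}\Big)^{1/4}.\]
It equals $T^{1/2}$ for $\xi\ge\delta$, is at least $1$ for $\xi\le\rho_*$, and is at most $2$ for $\xi\ge\rho_*/8$. We take $\delta$ so small that $T^{1/4}\le\gamma$. Suppose that on some interval $[0,t_1]$, $t_1\le T'$,
\begin{equation}\label{boot}
|\Theta^\flat(t)-\Theta_0^\flat|\le W(\rho)\,\bar\Theta.
\end{equation}
We shall improve the right side by a factor $C\gamma<1$. The left side is continuous and supported in the compact set $\bigcup_{t\le T'}X_t(\mathcal S)\subset\{rz\ne0\}$, on which the right side is continuous and positive. So \eqref{boot} will then hold on $[0,T']$ by continuity.

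\smallskip
\textbf{Step 1: the velocity.} Write
\[\Theta^\flat=\bar\Theta-(1-\chi(|x|)^2)\bar\Theta+\Theta'.\]
The cutoff in $\rho$ acts only where $W(\rho)\ge1$, so \eqref{boot} gives $|\Theta'|\le2W(\rho)\bar\Theta$. By \eqref{rho}, $W(\rho)\le CW(|x|)\,\omega^{-1/8}$. Since $\beta+\frac18<\frac56$, Lemma \ref{kernel} applies to $\Theta'$ with $\sigma=C\gamma aW$. Put $\alpha=A[\Theta']$. Splitting the integral in \eqref{Avar} at $\delta$, we find
\[|\alpha(t,\xi)|\le Ca(\xi)\big(\gamma W(\xi)+T^{1/2}\big).\]
Therefore
\begin{equation}\label{alpha}
|\alpha|\le CaW\quad\text{for all }\xi,\qquad|\alpha|\le C\gamma a\quad\text{for }\xi\ge\rho_*/8.
\end{equation}
The term $(1-\chi^2)\bar\Theta$ vanishes in $B_{1/3}$ and satisfies the hypothesis of Lemma \ref{kernel} with $\sigma=C\gamma\min\{1,a\}$. Hence its function $A$ and its velocity gradient are bounded by $C$.

Let $p=u_r/r$ and $q=u_z/z$. From \eqref{K2} and \eqref{hyp} we obtain, on $\mathcal S'$,
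\begin{equation}\label{pq}
|q-\bar q-\alpha|+|2(p-\bar p)+\alpha|\le C(\gamma aW+1+g),
\end{equation}
where $a$, $W$ and $\alpha$ are evaluated at $|x|$. Combining this with \eqref{pqbar} and \eqref{alpha} gives
\begin{equation}\label{mono}
q-p\ge a-C(1+g)\qquad\text{on }\mathcal S'.
\end{equation}

\smallskip
\textbf{Step 2: motion across streamlines.} By Proposition \ref{steady},
\[(3-\gamma)\,u\cdot\nabla\log\rho=\frac{u\cdot\nabla\Psi[\bar\Theta]}{\Psi[\bar\Theta]}=\frac{2(p\bar q-q\bar p)}{a\varphi}.\]
By \eqref{pq},
\begin{align*}
p\bar q-q\bar p&=(p-\bar p)\bar q-(q-\bar q)\bar p\\
&=-\tfrac12\alpha\,(\bar q+2\bar p)+O\big(a(\gamma aW+1+g)\big).
\end{align*}
Here is the cancellation: the accumulated error $\alpha$ enters only through $\bar q+2\bar p$, which is $O(\gamma a)$ by \eqref{pqbar}. Using the first bound in \eqref{alpha}, we conclude that
\begin{equation}\label{drift}
|u\cdot\nabla\log\rho|\le C\big(\gamma\,a(|x|)W(|x|)+1+g\big)\qquad\text{on }\mathcal S'.
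\end{equation}

\smallskip
\textbf{Step 3: trajectories.} Let $x(t)$ be a trajectory which lies in $\mathcal S$ at some time $t^\circ\in[0,t_1]$, and put $\rho^\circ=\rho(x(t^\circ))$. Let $I\subset[0,t_1]$ be the largest interval containing $t^\circ$ on which $|x(t)|\le1$ and $\rho^\circ/2\le\rho(x(t))\le2\rho^\circ$. On $I$ the trajectory is in $\mathcal S'$.

The variable $\tau=\log(|z|/r)$ satisfies $\omega\le e^{-|\tau|}$ and $\dot\tau=q-p$. By \eqref{mono},
\[\int_Ia(|x(t)|)\,e^{-|\tau|/12}\dd t\le\int_I\dot\tau\,e^{-|\tau|/12}\dd t+CT^{3/4}\le24+CT^{3/4}.\]
When $|x|\le\delta$, \eqref{rho} gives
\[W(|x|)=W(\rho)(\rho/|x|)^{1/4}\le CW(\rho^\circ)\,e^{-|\tau|/12}.\]
When $|x|\ge\delta$, we have $a(|x|)W(|x|)\le T^{-1}W(\rho^\circ)$. It follows that
\[\int_Ia(|x(t)|)W(|x(t)|)\dd t\le CW(\rho^\circ).\]
Since $T^{3/4}\le\gamma T^{1/2}\le\gamma W(\rho^\circ)$, \eqref{drift} yields
\begin{equation}\label{osc1}
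|\log\rho(x(t))-\log\rho^\circ|\le C\gamma W(\rho^\circ)\le2C\gamma,\qquad t\in I.
\end{equation}
Where $|x|\ge\frac14$ we have $|p|+|q|\le C(1+g)$. Hence
\begin{equation}\label{osc2}
\max\{|x(t)|,\tfrac14\}\ \text{ varies by at most }CT^{3/4}\text{ on }I.
\end{equation}
These bounds strictly improve the conditions defining $I$, so $I=[0,t_1]$. In particular $X_t(\mathcal S)\subset\mathcal S'$ for $t\le t_1$.

\smallskip
\textbf{Step 4: the density.} We have $\Theta_0^\flat=\chi(|x|)^2H(\rho)$, where
\[|H(\rho)|+\rho|H'(\rho)|\le C\kappa\rho^{-2-\gamma}.\]
Along any trajectory,
\[\Theta^\flat(t,x(t))-\Theta_0^\flat(x(t))=\Theta_0^\flat(x(0))-\Theta_0^\flat(x(t)).\]
This vanishes unless $x(0)$ or $x(t)$ lies in $\mathcal S$. In that case \eqref{osc1} and \eqref{osc2} bound it by $C\gamma W(\rho)\bar\Theta$, evaluated at $x(t)$. This improves \eqref{boot}, so Steps 1--3 hold on $[0,T']$.

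\smallskip
\textbf{Step 5: the strain.} The function $\Theta^\flat(t)$ is supported in $\mathcal S'\subset\{|x|\ge\rho_*/8\}$ and is at most $3\bar\Theta$. Lemma \ref{kernel}, with $\sigma=C\gamma\min\{a,\lambda\}$, gives
\[\big|\nabla U[\Theta^\flat]-A[\Theta^\flat](|x|)D\big|\le C\gamma\lambda.\]
For $\xi\ge\rho_*$, Step 1 shows that $A[\Theta^\flat](\xi)=a(\xi)+\alpha(t,\xi)+O(1)=a(\xi)+O(\gamma\lambda)$. For $\xi\le\rho_*$, the support property and \eqref{Avar} give $|A[\Theta^\flat](\xi)-A[\Theta^\flat](\rho_*)|\le C\gamma\lambda$. This proves \eqref{strain}.
\end{proof}

We now fix $\gamma$ so small that Propositions \ref{steady} and \ref{persist} hold and
\begin{equation}\label{eta}
\eta:=C_1\gamma\le\theta/10,\qquad\text{so that}\quad e^{\eta N}\le M^{1/10}.
\end{equation}

\subsection{Estimates for the solution with data \eqref{data}}
Let $0<\mu\le\delta^{40}$. Let $(u,b)$ be the maximal smooth solution of \eqref{MHDmu} with data \eqref{data}, defined on $[0,T^*)$, and let $X_t$ be its flow. Write $b=b^{\rm tor}+h$, where $b^{\rm tor}$ and $h$ are obtained from $\Pi_0x^\perp$ and $h_0$ by Cauchy's formula.

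The supports of $b^{\rm tor}$ and $h$ remain disjoint. Hence all four pairs $(u,\pm b^{\rm tor}\pm h)$ solve \eqref{MHDmu}. Every element of $G$ maps $b_0$ to one of the fields $\pm\Pi_0x^\perp\pm h_0$, so $u$ is symmetric by uniqueness. Consequently $h\otimes h$ is invariant under $G$. Since $X_t$ commutes with rotations about the axis, $b^{\rm tor}=\Pi x^\perp$ with $\Pi=\Pi_0\circ X_t^{-1}$. Thus
\[b\cdot\nabla b=-\Theta x_h+\Div(h\otimes h),\qquad\Theta=\Pi^2.\]
Let $V$ be associated with $\Theta$ as in Lemma \ref{inertia}, and let $\Theta^\flat=\Theta_0^\flat\circ X_t^{-1}$. Duhamel's formula gives a decomposition into symmetric fields,
\begin{equation}\label{decomp}
u=V+w_1+w_2=U[\Theta^\flat]+v+w_1+w_2,
\end{equation}
where
\[v=V-U[\Theta^\flat],\qquad w_1=\mathcal W[h\otimes h],\qquad w_2=-\mathcal W[\mu u\otimes u].\]
Let $T_1$ be the supremum of the times $t\le T$, $t<T^*$, such that on $[0,t]$
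\begin{equation}\label{boot2}
\|h\|_{L^\infty}\le M,\qquad\|u\|_{L^\infty}\le\delta^{-4},\qquad X_{(\cdot)}(\mathcal S)\subset B_2.
\end{equation}
Put $B(t)=\sup_{t'\le t}\|h(t')\|_{L^\infty}$.

\begin{proposition}\label{apriori}
We have $T_1<T^*$, and either $T_1=T$ or $\|h(T_1)\|_{L^\infty}=M$. On $[0,T_1]$ the estimate \eqref{strain} holds, and
\begin{gather}
\int_0^{T_1}\|\nabla v\|_{L^\infty}\dd t\le CT,\qquad\|w_1\|_{L^\infty}\le CM^{-4},\label{e1}\\
|w_2(t,x)|\le C\delta^{14}|x|\log(e/|x|)\qquad\text{for }|x|\le1,\label{e2}\\
\|\nabla(w_1+w_2)(t)\|_{L^\infty}\le C\qquad\text{whenever }B(t)\le\delta^2.\label{e3}
\end{gather}
\end{proposition}
\begin{proof}
We work on $[0,T_1)$. By \eqref{Pi0}, $0\le\Theta\le\delta^{-3}$ and $|\Theta-\Theta^\flat|\le1$. Lemma \ref{inertia} gives
\[\|V\|_{W^{1,\infty}}\le C\delta^{-3},\qquad\|\nabla v(t)\|_{L^\infty}\le C+C\delta^{13}t^{-1/2}.\]
This proves the first bound in \eqref{e1}. The support of $h$ has volume at most $C\ell^3$, so
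\[\|h\otimes h\|_{L^2}+\|h\otimes h\|_{L^6}\le CM^2\ell^{1/2}=CM^{-4}.\]
The second bound in \eqref{e1} now follows from \eqref{W1}. The energy inequality and \eqref{size} give $\sqrt\mu\,\|u\|_{L^2}\le\delta^{-2}$. Hence
\[\|\mu u\otimes u\|_{L^2}+\|\mu u\otimes u\|_{L^\infty}\le\sqrt\mu\,\delta^{-6}+\mu\delta^{-8}\le2\delta^{14}.\]
By \eqref{W1}, $\|w_2\|_{L^\infty}\le C\delta^{14}$. Since $w_2(t,0)=0$, \eqref{W2} gives \eqref{e2}.

By \eqref{symlip} and \eqref{away}, the hypothesis \eqref{hyp} holds with
\[g=2\|\nabla v\|_{L^\infty}+2\delta^{-4}\|w_1+w_2\|_{L^\infty},\qquad\int_0^{T_1}g\dd t\le CT\le T^{3/4}.\]
Proposition \ref{persist} yields \eqref{strain} and $X_t(\mathcal S)\subset\overline{B_1}$. Also $\|u\|_{L^\infty}\le C\delta^{-3}$ by \eqref{decomp}. So the last two conditions in \eqref{boot2} are strictly improved.

It remains to control $\Lambda(t)=e+\sup_{t'\le t}Y_3(t')$. Because the two parts of $b$ have disjoint supports,
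\[\|\nabla(h\otimes h-\mu u\otimes u)\|_{L^\infty}\le\|\nabla(b\otimes b)\|_{L^\infty}+\mu\|\nabla(u\otimes u)\|_{L^\infty}\le CY_3.\]
Thus \eqref{W3} gives
\begin{equation}\label{log}
\|\nabla(w_1+w_2)(t)\|_{L^\infty}\le C\big(B(t)^2+\delta^{14}\big)\log\Lambda(t)+C.
\end{equation}
We also have $\|b\|_{L^\infty}^2\le C\delta^{-3}+B^2$ and, by \eqref{size}, $\log\Lambda(0)\le\delta^{-3}$. Lemma \ref{energy} therefore gives
\[\log\Lambda(t)\le C\delta^{-3}+C\int_0^t(1+B^2)\log\Lambda\dd t'.\]
Since $t\le1$, Gronwall's inequality yields
\[\log\Lambda(t)\le C\delta^{-3}\exp\big(CB(t)^2\big).\]
As $B\le M$, the quantity $Y_3$ is bounded on $[0,T_1)$. So $T_1<T^*$, and all the estimates extend to $T_1$. If $T_1<T$, the first condition in \eqref{boot2} must be an equality at $T_1$. Finally, if $B(t)\le\delta^2$, then $\log\Lambda(t)\le C\delta^{-3}$, and \eqref{log} gives \eqref{e3}.
\end{proof}

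\subsection{Norm inflation}
We claim that $T_1<T$. Suppose instead that $T_1=T$, so that
\begin{equation}\label{contra}
\|h(t)\|_{L^\infty}\le M\qquad\text{for }0\le t\le T.
\end{equation}
We follow the particle on the axis that starts at height $z_0=\ell^kM^{-2}$, and write $X_t(z_0e_3)=Z(t)e_3$. Let $t_0=(\frac12-\theta)T$. By \eqref{param} and \eqref{param2},
\[e^{\lambda t_0}=\ell^{-k}M^{-1}.\]

\textbf{Estimates on $[0,t_0]$.} As long as $B(t)\le\delta^2$, the bounds \eqref{strain}, \eqref{e1} and \eqref{e3} give
\[\int_0^t\|\nabla u\|_{L^\infty}\dd t'\le(1+\eta)\lambda t+1.\]
For such $t\le t_0$, Cauchy's formula and \eqref{eta} imply
\[\|h(t)\|_{L^\infty}\le C\ell^ke^{(1+\eta)\lambda t_0}\le CM^{-0.9}<\delta^2.\]
By continuity $B(t_0)\le\delta^2$. The same Lipschitz bound gives $Z(t)\le CM^{-2.9}<\rho_*$ on $[0,t_0]$.

By \eqref{strain}, $U[\Theta^\flat]_z(Ze_3)\ge(1-\eta)\lambda Z$ for $0\le Z\le\rho_*$. Together with \eqref{decomp} and \eqref{e3}, this shows that on $[0,t_0]$
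\begin{equation}\label{ode}
\frac{\dd}{\dd t}\log Z\ge(1-\eta)\lambda-\|\nabla v\|_{L^\infty}-C.
\end{equation}
Integrating and using \eqref{e1}, we obtain
\[Z(t_0)\ge\tfrac12\,z_0\,e^{(1-\eta)\lambda t_0}\ge\tfrac12M^{-3.1}.\]

\textbf{Estimates on $[t_0,T]$.} The bound \eqref{e3} is no longer available. However, when $M^{-3.5}\le Z\le\rho_*$, \eqref{e1} and \eqref{e2} give
\[|w_1(t,Ze_3)|\le CM^{-4}\le Z,\qquad|w_2(t,Ze_3)|\le C\delta^{14}NZ\le Z.\]
So \eqref{ode} still holds as long as $Z$ stays in this range, and then
\[Z(t)\ge\tfrac14M^{-3.1}e^{(1-\eta)\lambda(t-t_0)}.\]
In particular $Z$ cannot leave the range through its lower end. At $t=T$ the right side is at least $\frac14M^{-3.1}e^{N/3}$, which exceeds $1$ because $\theta\le\frac1{72}$. Hence $Z(t_2)=\rho_*$ at some time $t_2<T$.

\textbf{Estimate of $\|h(t_2)\|_{L^\infty}$.} On the segment from $0$ to $z_0e_3$ we have $h_0=\ell^ke_3$, and the origin is fixed by the flow. By Cauchy's formula,
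\[\int_0^{z_0}h\big(t_2,X_{t_2}(ze_3)\big)\dd z=\ell^k\int_0^{z_0}\partial_zX_{t_2}(ze_3)\dd z=\ell^k\rho_*\,e_3.\]
Therefore
\[\|h(t_2)\|_{L^\infty}\ge\ell^k\rho_*/z_0=\rho_*M^2>M.\]
This contradicts \eqref{contra}, and the claim follows. By Proposition \ref{apriori}, the solution is smooth on $[0,T_1]$, $T_1\le1$, and
\begin{equation}\label{infl}
\|b(T_1)\|_{L^\infty}\ge\|h(T_1)\|_{L^\infty}=\exp\big(\theta\delta^{-2\gamma^2}\big).
\end{equation}
The smallness required of $\delta$ has not depended on $\mu\in(0,\delta^{40}]$.

Given $0<\eps\le1$ and a large $R$, choose
\[\delta=R^{-\frac1{16k}},\qquad\mu=\eps^2/R\le\delta^{40},\]
and apply the change of variables \eqref{scaling}. We obtain a solution of \eqref{MHD} with data $(0,\sqrt\mu\,b_0)$. By \eqref{size}, $\|\sqrt\mu\,b_0\|_{H^k}\le\eps$. At the time $t_*=T_1/\mu\le R\eps^{-2}$, \eqref{infl} shows that the maximum of its magnetic field is at least
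\[\eps R^{-1/2}\exp\big(\theta R^{\frac{\gamma^2}{8k}}\big)\ge\eps\exp(R^c),\qquad c=\frac{\gamma^2}{16k}.\]
Theorem \ref{main} is proved. \qed

\medskip
We end with the statement on generic data.
\begin{proof}[Proof of Corollary \ref{generic}]
Fix $u_0\in H^k_\sigma$, and put $\Phi_n(t)=n\exp(t^{c(k)/2})$. Let $\mathcal O_n$ be the set of $b_0\in H^k_\sigma$ such that $\|b(t)\|_{L^\infty}>\Phi_n(t)$ for some $t<T^*$. By Lemma \ref{stab}, $\mathcal O_n$ is open. Let $\mathcal F_n$ be the set of $b_0\notin\mathcal O_n$ for which $T^*=\infty$. Every datum outside $\bigcup_n\mathcal F_n$ has the asserted property. So it suffices to show that each $\mathcal F_n$ is nowhere dense.

Let $b_0\in\mathcal F_n$, with global solution $(u,b)$, and let $0<\eps\le1$. Choose $R\ge R_0$ such that
\[\eps\exp(R^{c(k)})>\Phi_n(R\eps^{-2})+1.\]
Let $(\tilde u,\tilde b)$ and $t_*$ be given by Theorem \ref{main}. For $y\in\RR^3$ consider
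\[(u,b)(t,x)+(\tilde u,\tilde b)(t,x-y),\qquad0\le t\le t_*.\]
These fields are bounded in $C([0,t_*];H^3)$. They solve \eqref{MHD} up to cross terms, which tend to zero in $L^1(0,t_*;L^2)$ as $|y|\to\infty$ by dominated convergence. Also $b(t_*,x)\to0$ as $|x|\to\infty$. By Lemma \ref{stab}, the datum $b_0+\tilde b(0,\cdot-y)$ belongs to $\mathcal O_n$ for large $|y|$, and it is within $\eps$ of $b_0$ in $H^k$. Thus $\mathcal F_n$ lies in the boundary of the open set $\mathcal O_n$, and is nowhere dense.

For $H^\infty_\sigma$, use $\Phi_n(t)=n(1+t)^n$ instead. Every neighborhood of $b_0$ contains a set $\{b_0'\in H^\infty_\sigma:\|b_0'-b_0\|_{H^k}\le\eps\}$ with $k\ge3$, and the same argument applies with this $k$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AZ} H. Abidi and P. Zhang, On the global solution of a 3-D MHD system with initial data near equilibrium, \emph{Comm. Pure Appl. Math.} \textbf{70} (2017).
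\bibitem{BGG} Y. Ban, B. Guo and M. Guo, Magnetic norm inflation at the $\ell^1$ Besov endpoint for viscous non-resistive incompressible MHD, arXiv:2609.17192.
\bibitem{BFV} R. Beekie, S. Friedlander and V. Vicol, On Moffatt's magnetic relaxation equations, \emph{Comm. Math. Phys.} \textbf{390} (2022).
\bibitem{BL} J. Bourgain and D. Li, Strong ill-posedness of the incompressible Euler equation in borderline Sobolev spaces, \emph{Invent. Math.} \textbf{201} (2015).
\bibitem{CMRR} J.-Y. Chemin, D. S. McCormick, J. C. Robinson and J. L. Rodrigo, Local existence for the non-resistive MHD equations in Besov spaces, \emph{Adv. Math.} \textbf{286} (2016).
\bibitem{CNY} Q. Chen, Y. Nie and W. Ye, Sharp ill-posedness for the non-resistive MHD equations in Sobolev spaces, arXiv:2404.14825.
\bibitem{DKZ} M. Dolce, N. Knobel and C. Zillinger, Large norm inflation of the current in the viscous, non-resistive magnetohydrodynamics equations, preprint (2024).
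\bibitem{DE} T. D. Drivas and T. M. Elgindi, Singularity formation in the incompressible Euler equation in finite and infinite time, \emph{EMS Surv. Math. Sci.} \textbf{10} (2023).
\bibitem{E} T. M. Elgindi, Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\RR^3$, \emph{Ann. of Math.} \textbf{194} (2021).
\bibitem{EH} T. M. Elgindi and Y. Huang, Regular and singular steady states of 2D incompressible Euler equations near the Bahouri--Chemin patch, preprint (2022).
\bibitem{FMRR} C. L. Fefferman, D. S. McCormick, J. C. Robinson and J. L. Rodrigo, Higher order commutator estimates and local existence for the non-resistive MHD equations and related models, \emph{J. Funct. Anal.} \textbf{267} (2014).
\bibitem{FMRR2} C. L. Fefferman, D. S. McCormick, J. C. Robinson and J. L. Rodrigo, Local existence for the non-resistive MHD equations in nearly optimal Sobolev spaces, \emph{Arch. Ration. Mech. Anal.} \textbf{223} (2017).
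\bibitem{GYSHA} R. J. George, C. Yang, P. Song, T. Y. Hou and A. Anandkumar, Formalizing Leray--Hopf nonuniqueness for the unforced Navier--Stokes equations, arXiv:2612.04720.
\bibitem{H} Z. Hani, Long-time instability and unbounded Sobolev orbits for some periodic nonlinear Schr\"odinger equations, \emph{Arch. Ration. Mech. Anal.} \textbf{211} (2014).
\bibitem{KS} A. Kiselev and V. \v{S}ver\'ak, Small scale creation for solutions of the incompressible two-dimensional Euler equation, \emph{Ann. of Math.} \textbf{180} (2014).
\bibitem{Lei} Z. Lei, On axially symmetric incompressible magnetohydrodynamics in three dimensions, \emph{J. Differential Equations} \textbf{259} (2015).
\bibitem{LTY} J. Li, W. Tan and Z. Yin, Local existence and uniqueness for the non-resistive MHD equations in homogeneous Besov spaces, \emph{Adv. Math.} \textbf{317} (2017).
\bibitem{LXZ} F. Lin, L. Xu and P. Zhang, Global small solutions of 2-D incompressible MHD system, \emph{J. Differential Equations} \textbf{259} (2015).
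\bibitem{WYY} Z. Wan, W. Ye and Z. Yin, Strong ill-posedness for the MHD system in the supercritical regime: inviscid and viscous, arXiv:2608.02330.
\bibitem{W} Y. Wang, Magnetic norm inflation below the velocity regularity threshold for viscous non-resistive MHD, arXiv:2611.01124.
\bibitem{XZ} L. Xu and P. Zhang, Global small solutions to three-dimensional incompressible magnetohydrodynamical system, \emph{SIAM J. Math. Anal.} \textbf{47} (2015).
\end{thebibliography}
\end{document}
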